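\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}[1]{\mathcal{D}_{#1}}
\newcommand{\prf}{\noindent\textbf{Proof.}\ }
\newcommand{\rem}{\noindent\textbf{Remark.}\ }
\newcommand{\eop}{\hfill$\square$\par\vskip 0.3cm}
\newcommand{\front}[2]{{\footnotesize\textbf{#1.} #2\par}\vspace{.1in}}

\begin{document}

\title{Even and odd functions preserving nonnegativity\\
of symmetric matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\front{Key words}{Nonnegative matrices, symmetric matrices, nonnegative
definite matrices, triangular matrices, entire functions, divided differences.}

\front{AMS subject classification}{15A16, 15B48, 15A29}

\begin{abstract}
Bharali and Holtz determined the even and the odd entire functions $f$ for
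which $f(A)$ is entrywise nonnegative whenever $A$ is an entrywise nonnegative
symmetric matrix of a given order $n$. Their proof depends on a theorem of
Micchelli and Willoughby and on the solution of an inverse eigenvalue problem.
We give a short proof that uses only the spectral theorem and elementary
calculus. Sufficiency comes from a formula for one column of a matrix function,
which lowers both the order of the matrix and the number of derivatives by one.
Necessity is read off, for both parities at once, from one column of a function
of an explicit matrix. The Micchelli--Willoughby theorem, in the form required,
is proved along the way.
\end{abstract}

\section{Motivation}

This paper concerns entire functions $f$ that map every entrywise nonnegative
symmetric matrix of a fixed order $n$ to an entrywise nonnegative matrix.
Interest in such functions goes back to an idea of Loewy and
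London~\cite{LL}: if a list of numbers is the spectrum of a nonnegative
symmetric matrix, then so is its image under $f$. Each such function therefore
turns known necessary conditions in the symmetric nonnegative inverse eigenvalue
problem into further ones.

Bharali and Holtz~\cite[Section~8.2]{BH} found all such functions that are
even or odd. Write $f(z)=g(z^2)$ in the first case and $f(z)=zg(z^2)$ in the
second, with $g$ entire. Their theorem says that, in either case, $f$ has the
stated property exactly when
\begin{equation}\label{divdif}
 g[x_1,\ldots,x_k]\geq 0\qquad\text{for all } x_1,\ldots,x_k\geq 0,
 \quad k=1,\ldots,n,
\end{equation}
where the brackets denote divided differences. Each direction of their proof
rests on a substantial earlier result.

For sufficiency they quote a theorem of Micchelli and
Willoughby~\cite[Corollary~3.1]{MW}, by which~(\ref{divdif}) gives $g(A)\geq0$
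for every nonnegative symmetric matrix $A$ of order $n$ with eigenvalues
$0\leq\lambda_1\leq\cdots\leq\lambda_n$. That theorem is obtained by Newton
interpolation from the entrywise inequalities
\begin{equation}\label{products}
 (A-\lambda_1I)\cdots(A-\lambda_kI)\geq 0,\qquad k=1,\ldots,n-1,
\end{equation}
and these are where the difficulty lies. Avena and
Gaudilli\`ere~\cite[Section~5]{AG} recast the proof of~(\ref{products}) in terms
of random spanning forests, while keeping its key steps. Guillot, Khare and
Rajaratnam~\cite{GKR} used the theorem to settle the critical exponent
conjecture for doubly nonnegative matrices. They also raised the problem of
proving one special case of it from first principles, and did so for $n\leq3$.

For necessity, Bharali and Holtz quote a result of Holtz~\cite{H}, which
provides a Jacobi matrix with prescribed spectrum and a nonnegative
anti-bidiagonal square root. They then apply the converse part of the
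Micchelli--Willoughby theorem and a density argument, and they treat odd
functions by a separate induction.

Our proof needs neither~(\ref{products}) nor an inverse eigenvalue theorem. It
also uses no interpolation, determinants or eigenvalue interlacing. We express
the first column of $g(A)$ as an average of vectors built from matrix functions
of order $n-1$, and sufficiency follows by induction. For necessity we let the
eigenvalues of $A^2$ merge instead of prescribing them, so that a test matrix
can simply be written down.

Several ingredients have precedents. Our column formula is a form of the
familiar expression for a difference of two matrix functions through first
divided differences (see, e.g.,~\cite{BS}). In probabilistic language it
combines a last-exit decomposition with the spectral representation of return
probabilities. The closest use of that mechanism known to us is by Norris,
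Peres and Zhai~\cite[Section~4]{NPZ}, who compare hitting times of reversible
Markov chains with mixtures of those of pure-birth chains. An induction that
trades one row and column for one derivative was used for entrywise powers by
FitzGerald and Horn~\cite{FH}. Finally, the idea of testing on tridiagonal
matrices comes from~\cite{MW}, and that of testing on their anti-bidiagonal
square roots from~\cite{BH,H}. Our contribution is the short route to the
theorem that these ideas allow.

\section{Outline}

Sections~\ref{sec_not} and~\ref{sec_prelim} fix the notation and record one
fact from calculus. Section~\ref{sec_tri} shows the induction in its simplest
setting, where it recovers the theorem of~\cite{BH} on triangular matrices;
nothing later depends on that section. The main argument is in
Section~\ref{sec_sym}: we treat nonnegative definite matrices in
Section~\ref{sec_spd} and prove the theorem on even and odd functions in
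Section~\ref{sec_evenodd}. Two remaining questions are mentioned in
Section~\ref{sec_next}.

\section{Notation}\label{sec_not}

We put $\R_+:=[0,\infty)$. A matrix or vector $X$ is called \emph{nonnegative},
written $X\geq0$, if all its entries lie in $\R_+$. A real symmetric matrix is
\emph{nonnegative definite} if all its eigenvalues lie in $\R_+$. The standard
basis vectors are $e_1,\ldots,e_n$, and $N$ is the $n\times n$ matrix with ones
on the superdiagonal and zeros elsewhere. For an entire function $g$, the matrix
$g(A)$ is obtained by substituting $A$ into the Taylor series of $g$ about any
point. We say that $g$ \emph{preserves nonnegativity} of a class of matrices if
$g(A)\geq0$ for every $A\geq0$ in that class.

\section{Preliminaries}\label{sec_prelim}

It is convenient to work with derivatives, so we introduce the classes
\[
 \D{n}:=\{\,g \text{ entire}\;:\; g^{(k)}(x)\geq0 \text{ for all }
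 x\in\R_+,\ k=0,\ldots,n-1\,\}.
\]
For an entire function $g$ and $\lambda\in\R$, define the entire function
\[
 g_\lambda(z):=\int_0^1 g'\bigl((1-s)\lambda+sz\bigr)\,ds .
\]
It satisfies
\begin{equation}\label{quotient}
 g_\lambda(z)\,(\lambda-z)=g(\lambda)-g(z),
\end{equation}
so it is the first divided difference $g[\lambda,z]$. The higher divided
differences are given by $g[x_1]=g(x_1)$ and
$g[x_1,\ldots,x_k]=g_{x_1}[x_2,\ldots,x_k]$. When all $k$ points equal $x$, this
is $g^{(k-1)}(x)/(k-1)!$ (see~\cite{dB}). The following lemma is standard.

\begin{lem}\label{lem_drop}
If $n\geq2$, $g\in\D{n}$ and $\lambda\geq0$, then $g_\lambda\in\D{n-1}$.
Consequently, for every $n\geq1$, an entire function $g$ lies in $\D{n}$ if and
only if it satisfies~{\rm(\ref{divdif})}.
\end{lem}

\prf For $x\geq0$ and $0\leq k\leq n-2$,
\[
 (g_\lambda)^{(k)}(x)=\int_0^1 s^k\,g^{(k+1)}\bigl((1-s)\lambda+sx\bigr)\,ds
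 \geq0 .
\]
This is the first assertion, and iterating it shows that every $g\in\D{n}$
satisfies~(\ref{divdif}). For the converse, take $x_1=\cdots=x_k$
in~(\ref{divdif}). \eop

\section{Preserving nonnegativity of triangular matrices}\label{sec_tri}

For triangular matrices, the passage from order $n$ to order $n-1$ is supplied
by a well-known block formula, which~\cite{BH} attributes to Schmitt and to
Stafney. Lemma~\ref{lem_drop} lets us apply it without expanding the entries of
$g(A)$.

\begin{thm}[{\cite[Section~5]{BH}}]\label{thm_tri}
An entire function $g$ preserves nonnegativity of upper-triangular matrices of
order $n$ if and only if $g\in\D{n}$.
\end{thm}

\prf \emph{Sufficiency:} The case $n=1$ is clear. For $n\geq2$ we have
\[
 A=\begin{bmatrix} a & b^T\\ 0 & B\end{bmatrix}
 \quad\Longrightarrow\quad
 g(A)=\begin{bmatrix} g(a) & b^Tg_a(B)\\ 0 & g(B)\end{bmatrix}.
\]
Indeed, for $g(z)=z^m$ the upper right block is $\sum_{i+j=m-1}a^ib^TB^j$, and
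the general case follows by summing the Taylor series. If $A\geq0$ is
upper-triangular and $g\in\D{n}$, then $g$ and $g_a$ both lie in $\D{n-1}$, so
$g(A)\geq0$ by induction.

\emph{Necessity:} For $x\geq0$, the first row of $g(xI+N)$ consists of the
numbers $g^{(k)}(x)/k!$, $k=0,\ldots,n-1$. \eop

\section{Preserving nonnegativity of symmetric matrices}\label{sec_sym}

A symmetric matrix has an equally simple block formula. The corner entry $a$ is
now replaced by an average over the eigenvalues.

\subsection{Nonnegative definite matrices}\label{sec_spd}

Let $A$ be a real symmetric matrix of order $n\geq2$ with eigenvalues
$\lambda_1,\ldots,\lambda_n$ and corresponding real orthonormal eigenvectors
$w_1,\ldots,w_n$. Split off the first coordinate:
\[
 A=\begin{bmatrix} a & b^T\\ b & B\end{bmatrix},\qquad
 w_j=\begin{bmatrix} u_j\\ v_j\end{bmatrix},\qquad
 a,u_j\in\R,\quad b,v_j\in\R^{n-1}.
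\]

\begin{lem}\label{lem_column}
For every entire function $g$,
\begin{equation}\label{column}
 g(A)e_1=\sum_{j=1}^n u_j^2
 \begin{bmatrix} g(\lambda_j)\\ g_{\lambda_j}(B)\,b\end{bmatrix}.
\end{equation}
\end{lem}

\prf Since $e_1=\sum_j u_jw_j$, we have $\sum_j u_jv_j=0$ and
$g(A)e_1=\sum_j g(\lambda_j)u_jw_j$. This gives the first entry
of~(\ref{column}). The last $n-1$ rows of $Aw_j=\lambda_jw_j$ read
$u_jb=(\lambda_jI-B)v_j$. Hence, by~(\ref{quotient}),
\[
 \sum_j u_j^2\,g_{\lambda_j}(B)\,b
 =\sum_j u_j\bigl(g(\lambda_j)I-g(B)\bigr)v_j
 =\sum_j g(\lambda_j)u_jv_j ,
\]
which gives the remaining entries. \eop

The part of the Micchelli--Willoughby theorem that we need is now immediate.

\begin{prop}\label{prop_spd}
If $g\in\D{n}$, then $g(A)\geq0$ for every nonnegative, nonnegative definite
symmetric matrix $A$ of order $n$.
\end{prop}

\prf We use induction on $n$, the case $n=1$ being clear. Let $n\geq2$. Each
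$\lambda_j$ is nonnegative, so $g(\lambda_j)\geq0$, and
$g_{\lambda_j}\in\D{n-1}$ by Lemma~\ref{lem_drop}. The principal submatrix $B$
is nonnegative and nonnegative definite, so $g_{\lambda_j}(B)\geq0$ by the
inductive hypothesis. As $b\geq0$, formula~(\ref{column}) shows that the first
column of $g(A)$ is nonnegative. Permuting the coordinates gives the same for
every column. \eop

\rem Analyticity plays no role in this subsection. If $g(A)$ is defined by the
spectral theorem, the same proof applies to any $g\in C^{n-1}(\R_+)$ whose
derivatives of orders $0,\ldots,n-1$ are nonnegative. One such function is
$x^{n-1}/(x+c)$ with $c>0$: its derivative of order $n-1$ is
$(n-1)!\,c^{n-1}/(x+c)^n$, and those of lower order vanish at $0$. This is the
special case for which a proof from first principles was sought in~\cite{GKR}.

\subsection{Even and odd functions}\label{sec_evenodd}

Every even entire function has the form $g(z^2)$, and every odd one the form
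$zg(z^2)$, with $g$ entire. The theorem of Bharali and Holtz can thus be stated
as follows.

\begin{thm}[{\cite[Section~8.2]{BH}}]\label{thm_main}
For an entire function $g$ and an integer $n\geq1$, the following are
equivalent:
\begin{itemize}
\item[a)] $g(z^2)$ preserves nonnegativity of symmetric matrices of order $n$;
\item[b)] $zg(z^2)$ preserves nonnegativity of symmetric matrices of order $n$;
\item[c)] $g$ satisfies~{\rm(\ref{divdif})}, that is, $g\in\D{n}$.
\end{itemize}
\end{thm}

\prf \emph{Sufficiency:} Assume (c), and let $A\geq0$ be symmetric of order
$n$. Then $A^2$ is nonnegative and nonnegative definite. By
Proposition~\ref{prop_spd}, $g(A^2)\geq0$, and hence also $Ag(A^2)\geq0$.

\emph{Necessity:} Assume (a) or (b). Let $R$ and $S$ be the $n\times n$
matrices with ones in the positions $i+j=n+1$ and $i+j=n+2$, respectively, and
zeros elsewhere. Fix $t>0$, and for $0<\varepsilon\leq1$ consider the
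nonnegative symmetric matrix
\[
 A:=tR+\varepsilon S .
\]
Since $Ae_1=te_n$, the first column of $g(A^2)A$ is $t$ times the last column
of $g(A^2)$. Under either assumption, therefore,
\begin{equation}\label{lastcol}
 g(A^2)e_n\geq0 .
\end{equation}
Now $R^2=I$, $RS=N$, $SR=N^T$, and $S^2$ is diagonal. Thus
\[
 A^2=t^2I+\varepsilon T,\qquad T:=t(N+N^T)+\varepsilon S^2,
\]
and Taylor expansion about $t^2$ gives
\[
 g(A^2)=\sum_{j=0}^\infty\frac{g^{(j)}(t^2)}{j!}\,\varepsilon^jT^j .
\]
Let $0\leq k\leq n-1$. The matrix $T$ is tridiagonal with superdiagonal entries
$t$, so the $(n-k,n)$ entry of $T^j$ is $0$ for $j<k$ and $t^k$ for $j=k$. As
$T$ is bounded uniformly in $\varepsilon$, it follows from~(\ref{lastcol}) that
\[
 0\leq g(A^2)_{n-k,\,n}
 =\frac{g^{(k)}(t^2)}{k!}\,t^k\varepsilon^k+O(\varepsilon^{k+1}).
\]
Dividing by $\varepsilon^k$ and letting $\varepsilon\to0$, we obtain
$g^{(k)}(t^2)\geq0$. This holds for every $t>0$, and by continuity also for
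$t=0$. Hence $g\in\D{n}$. \eop

\section{Open problems and further ideas}\label{sec_next}

Theorem~\ref{thm_main} says nothing about functions that are neither even nor
odd, and we do not settle that problem of~\cite{BH}. Formula~(\ref{column})
holds for indefinite matrices too, so it may be of use there. Its terms can
then have either sign, however, and one would need to control the weights
$u_j^2$ attached to the negative eigenvalues.

Our argument bypasses the inequalities~(\ref{products}) and does not reprove
them. They are of independent interest in the theory of reversible Markov
chains (see~\cite{AG}), and it would be useful to know whether they also follow
quickly from~(\ref{column}).

\end{document}
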